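\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Convention}
\newtheorem{cns}[equation]{Construction}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\D}{\mathrm{D}}
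\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\colim}{colim}

\title{Localizing ideals for global representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the global families of finite groups for which the localizing ideals of derived global representations form a set, and for these families we classify the ideals by their support.
The family of elementary abelian $p$-groups is not among them: the torsion localizing ideals of $\VI$-modules, and also those of $\FI$-modules, form a proper class into which every poset embeds.
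\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $k$ be a field of characteristic zero and let $\cU$ be a \emph{global family}, that is, a non-empty class of finite groups closed under isomorphisms, subgroups and quotients.
A global representation of $\cU$ assigns a $k$-vector space to each group in $\cU$, contravariantly in conjugacy classes of surjections~\cite{PS}.
With the pointwise tensor product, the derived category $\D(\cU)$ of global representations is a compactly generated tensor triangulated category.
For $k=\QQ$ and the family of all finite groups it is a model for rational global stable homotopy theory~\cite[\S\,4.5]{Sch}.

Barrero--Barthel--Heard--Pol--Williamson~\cite{BBHPW} classify the localizing ideals of $\D(\cU)$ for essentially finite families, for cyclic groups of prime order, and for cyclic $p$-groups; see also the independent work of Xu~\cite{Xu}.
The next case is the family $\cE_p$ of elementary abelian $p$-groups, whose global representations are the $\VI$-modules of representation stability.
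Call $X\in\D(\cE_p)$ \emph{torsion} if $\colim_nX(C_p^n)$ is acyclic, and call an ideal torsion if all its objects are.
The non-torsion ideals are determined in \cite[Theorem~6.21]{BBHPW}, while the classification of the torsion ideals is left open and described as out of reach at present.\footnote{Further results are mentioned, without proof, in \cite[Remark~6.23]{BBHPW}. We make no use of them.}
We show that no set of invariants can classify them.
The \emph{degree support} of an ideal is the set of $n\in\NN$ such that $X(C_p^n)\not\simeq0$ for some object $X$ in the ideal.

\begin{thrm}
\label{thrm:intro-vi}
Let $S\subseteq\NN$ be infinite with infinite complement.
The localizing ideals of $\D(\cE_p)$ with degree support $S$ are torsion, they form a proper class, and every partially ordered set embeds into this class.
The same holds for the derived categories of $\FI$-modules and of $\VI$-modules over any finite field, with coefficients in $k$.
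\end{thrm}

By contrast, a finite set is the degree support of exactly one localizing ideal (\ref{rmk:finite}).
The theorem also produces localizing ideals that are not Bousfield classes, because the Bousfield classes form a set~\cite[Theorem~3.1]{IK}.

\medskip
Our second result locates the \textbf{boundary} between the two kinds of behaviour, and gives the \textbf{classification} whenever the ideals form a set.
A \emph{pro-$\cU$ group} is a countably based profinite group whose finite quotients all lie in $\cU$.
Let $\widehat{\cU}$ be the set of their isomorphism classes.
A subset is \emph{open} if together with a group $\Gamma$ it contains $\Gamma/N$ for all sufficiently small open normal subgroups $N$.
The support of $X\in\D(\cU)$ is the set of $\Gamma\in\widehat{\cU}$ for which $\colim_NX(\Gamma/N)$ is not acyclic.

\begin{thrm}
\label{thrm:intro-dichotomy}
For a global family $\cU$ the following are equivalent.
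\begin{enumerate}[(i)]
\item The localizing ideals of $\D(\cU)$ form a set.
\item The support is a bijection from the localizing ideals of $\D(\cU)$ to the open subsets of $\widehat{\cU}$.
\item Every infinite pro-$\cU$ group has an open subgroup isomorphic to $\ZZ_p$ for some prime $p$.
\item None of the following is a pro-$\cU$ group:
\[
C_p^{\NN},\qquad \ZZ_p\times\ZZ_q,\qquad \prod_{\ell\in P}C_\ell.
\]
Here $p$ and $q$ are primes, possibly equal, and $P$ is an infinite set of primes.
\end{enumerate}
If these conditions fail, every partially ordered set embeds into the lattice of localizing ideals.
\end{thrm}

For example, the classification applies to the groups with a cyclic subgroup of prime power order and of index at most $c$, for any fixed $c$.
For $c=2$ these include the dihedral, semidihedral and generalized quaternion $2$-groups.
On the other side, there is a proper class of localizing ideals for the family of all cyclic groups, for abelian $p$-groups of rank at most two, and for all finite groups.

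\medskip
The proper classes come from \textbf{gaps}.
If a complex is acyclic in some degrees, then its homology below a gap maps to its homology above the gap, by a Toda bracket.
Composing such operations along infinitely many gaps yields a module over the algebra $R=M_2(\QQ)\otimes M_2(\QQ)\otimes\cdots$.
Up to multiplicity every $R$-module arises from a suitable complex, and tensoring that complex with a generator only changes the multiplicity.
It then remains to find enough $R$-modules that cannot be built from one another.
We construct them with a self-contained variant of Shelah's black box~\cite{She,CG}.
No set-theoretic hypotheses beyond ZFC are used.

\bigskip
Section~\ref{sec:global} fixes the language.
Section~\ref{sec:thin} proves the classification.
Section~\ref{sec:bricks} constructs the $R$-modules and can be read independently.
Theorem~\ref{thrm:intro-vi} is proved in Section~\ref{sec:gaps}, and Theorem~\ref{thrm:intro-dichotomy} in Section~\ref{sec:dichotomy}.

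\section{Global representations}
\label{sec:global}

We first recall some generalities on functor categories, and then define the support.

\subsection{Functor categories}

\begin{notn}
\label{notn:functors}
Complexes are graded homologically.
For an essentially small category $\cC$ we write $\D[\cC]$ for the derived category of covariant functors from $\cC$ to $k$-vector spaces, with the pointwise tensor product.
The representable functors $k[\cC(x,-)]$ generate $\D[\cC]$ as a localizing subcategory.
Hence the localizing ideal generated by objects $X_j$ is the localizing subcategory generated by the $X_j\otimes P$, with $P$ representable.
\end{notn}

\begin{defn}
A family $(X_i)_{i\in I}$ in $\D[\cC]$ is \emph{independent} if no $X_i$ lies in the localizing ideal generated by the $X_j$ with $j\neq i$.
\end{defn}

\begin{rmk}
\label{rmk:independent}
Let $(X_i)_{i\in I}$ be independent.
Sending $J\subseteq I$ to the ideal generated by $(X_j)_{j\in J}$ is an order embedding.
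Every poset embeds into the poset of its non-empty subsets, by principal down-sets.
So if there are independent families of every cardinality, then every poset embeds into the localizing ideals, and these form a proper class.

Restriction along a functor $\cC'\to\cC$ is exact and preserves coproducts and tensor products.
Therefore a family in $\D[\cC]$ is independent as soon as its restriction to $\cC'$ is.
\end{rmk}

\subsection{Support}

\begin{notn}
A \emph{family} $\cU$ is a class of finite groups closed under isomorphisms and quotients.
We view it as a category whose morphisms are the conjugacy classes of surjections, and put $\D(\cU)=\D[\cU\op]$.
We write $G\ll H$ if $G$ is a quotient of $H$.
This is a partial order on the countable set of isomorphism classes in $\cU$, and subsets of $\cU$ will always mean subsets of this poset.

If $V\subseteq\cU$ is convex, then functors on $V$ extend by zero to $\cU$, and we identify them with their extensions.
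We write $k_V$ for the constant functor on $V$, and $\chi_G=k_{\{G\}}$.
\end{notn}

\begin{defn}
For $X\in\D(\cU)$ and a pro-$\cU$ group $\Gamma$ let $X(\Gamma)=\colim_NX(\Gamma/N)$, where $N$ runs through the open normal subgroups.
We put
\[
\Supp(X)=\{\Gamma\in\widehat{\cU}\mid X(\Gamma)\not\simeq0\}.
\]
The support of a class of objects is the union of their supports.
\end{defn}

Evaluation at profinite groups is used in \cite{BBPSW} to compute Balmer spectra of compact objects.
The functors $X\mapsto X(\Gamma)$ are exact and preserve coproducts and tensor products.
Thus a class of objects has the same support as the localizing ideal it generates.
Supports are open, since a non-zero class in a filtered colimit is represented by non-zero classes at all late stages.

The next lemma is \cite[Lemma~3.23]{BBHPW}.

\begin{lem}
\label{lem:points}
Let $\cL\subseteq\D(\cU)$ be a localizing ideal and let $G\in\Supp(\cL)$ be finite.
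Then $\cL$ contains every complex concentrated at $G$.
\end{lem}
\begin{proof}
Choose $Y\in\cL$ with $Y(G)\not\simeq0$.
By Maschke's theorem, a shift of $Y\otimes\chi_G$ has a summand given by an irreducible $\Out(G)$-representation $W$ placed at $G$.
The trivial representation is a summand of $W\otimes W^*$, so $\chi_G\in\cL$.
A complex $X$ concentrated at $G$ equals $X\otimes\chi_G$.
\end{proof}

\begin{rmk}
\label{rmk:finite}
An object of $\D(\cE_p)$ with finite degree support $S$ is a finite extension of complexes concentrated at the groups $C_p^n$ with $n\in S$.
So there is exactly one localizing ideal with degree support $S$.
\end{rmk}

\section{Thin families}
\label{sec:thin}

Call a family $\cU$ \emph{thin} if every infinite pro-$\cU$ group has an open subgroup isomorphic to some $\ZZ_p$.
Closure under subgroups is not needed in this section.

\begin{thrm}
\label{thrm:thin}
If $\cU$ is thin, then $\cL\mapsto\Supp(\cL)$ is a bijection from the localizing ideals of $\D(\cU)$ to the open subsets of $\widehat{\cU}$.
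Its inverse sends $S$ to $\{X\mid\Supp(X)\subseteq S\}$.
\end{thrm}

The proof cuts $\cU$ into locally closed pieces on which the category is generically one of representations of a group in characteristic zero.
A d\'evissage of this type is used for constructible sheaves in~\cite{Gal}.
We fix a thin family $\cU$.

\subsection{Rays}

\begin{cns}
Let $\Gamma\in\widehat{\cU}$ be infinite.
It is finitely generated and has an open normal subgroup $\Delta'\cong\ZZ_p$.
Put $K=\Gamma/\Delta'$, and let $\Delta$ be the intersection of the kernels of the finitely many continuous homomorphisms $\Gamma\to K$.
This is an open normal subgroup contained in $\Delta'$, so $\Delta\cong\ZZ_p$.
We fix these choices and set $\Gamma_n=\Gamma/p^n\Delta$.
The set $\{\Gamma_n\mid n\geq0\}$ is the \emph{ray} of $\Gamma$, and the sets $\{\Gamma_n\mid n\geq n_0\}$ are its \emph{tails}.
\end{cns}

\begin{lem}
\label{lem:ray}
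If $\Gamma/N\cong\Gamma_n$ then $N=p^n\Delta$.
Every tail $V$ is convex, and $\Supp(k_V)=V\cup\{\Gamma\}$.
\end{lem}
\begin{proof}
The groups $\Gamma$ and $\Gamma_n\cong\Gamma/N$ have the same number of homomorphisms to $K$.
Hence every homomorphism $\Gamma\to K$ kills $N$, that is, $N\subseteq\Delta$.
Comparing indices gives $N=p^n\Delta$.
It follows that a finite quotient of $\Gamma$ that surjects onto $\Gamma_n$ has its kernel inside $p^n\Delta$, which proves convexity.

If an infinite group lies in $\Supp(k_V)$, then all its sufficiently large finite quotients lie in $V$.
It therefore has the same finite quotients as the finitely generated group $\Gamma$, and so is isomorphic to $\Gamma$~\cite[\S\,3.2]{RZ}.
The other inclusion is clear.
\end{proof}

\begin{rmk}
\label{rmk:ray-functors}
Put $A_n=\Out(\Gamma_n)$.
By Lemma~\ref{lem:ray}, all surjections $\Gamma_m\to\Gamma_n$ have the same kernel.
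So there are homomorphisms $A_{n+1}\to A_n$, and $A_n$ acts simply transitively on $\cU(\Gamma_m,\Gamma_n)$.
A functor $M$ on a tail is thus a sequence of $A_n$-representations $M_n$ with $A_{n+1}$-linear maps $M_n\to M_{n+1}$.

For an $A_n$-representation $W$ let $P_n(W)$ be the functor with value $W$ at $\Gamma_m$ for $m\geq n$, with identity transitions, and zero elsewhere.
It is projective, because $\Hom(P_n(W),M)=\Hom_{A_n}(W,M_n)$.
The telescope sequence
\[
0\to\bigoplus_nP_{n+1}(M_n)\to\bigoplus_nP_n(M_n)\to M\to0
\]
shows that the category of functors on a tail is hereditary.
In particular, every complex of such functors is isomorphic in $\D(\cU)$ to the sum of its shifted homology functors.
\end{rmk}

\begin{lem}
\label{lem:ray-ideals}
Let $\cL$ be a localizing ideal and let $V$ be a tail of the ray of $\Gamma$.
\begin{enumerate}[(a)]
\item If $M$ is a functor on $V$ with $M(\Gamma)=0$ and $\Supp(M)\subseteq\Supp(\cL)$, then $M\in\cL$.
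\item If $\Gamma\in\Supp(\cL)$, then $k_{V'}\in\cL$ for some tail $V'\subseteq V$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $M^{(m)}\subseteq M$ be the subfunctor that vanishes at $\Gamma_n$ for $n\geq m$, and for $n<m$ consists of the elements killed by all maps $M_n\to M_m$ induced by surjections.
Since the $A_n$ are finite and $M(\Gamma)=0$, the functor $M$ is the increasing union of the $M^{(m)}$.
Each $M^{(m)}$ is a finite extension of functors concentrated at single groups in $\Supp(M)$.
Now apply Lemma~\ref{lem:points}.

(b) As $\Supp(\cL)$ is open, we may shrink $V$ and assume $V\subseteq\Supp(\cL)$.
Choose $Y\in\cL$ with $Y(\Gamma)\not\simeq0$.
By Remark~\ref{rmk:ray-functors} applied to $Y\otimes k_V$, the ideal $\cL$ contains a functor $M$ on $V$ with $M(\Gamma)\neq0$.

Let $A=\lim A_n$.
The groups $A_n$ are finite, so the images of the $A_l$ in a fixed $A_n$ stabilize at the image of $A$.
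Hence there is an unbounded non-decreasing function $\nu$, defined for large $l$, such that $\nu(l)\leq l$, $\Gamma_{\nu(l)}\in V$, and the groups $A_l$ and $A$ have the same image in $A_{\nu(l)}$.
Put $M'_l=M_{\nu(l)}$ for these $l$, and $M'_l=0$ otherwise.
The natural map $M'\to M$ is an isomorphism at $\Gamma$.
Its kernel and cokernel lie in $\cL$ by~(a), so $M'\in\cL$.

The space $M'(\Gamma)$ is a discrete representation of the profinite group $A$, hence semisimple.
Choose a non-zero finite dimensional subrepresentation $W$ and an $A$-linear retraction $M'(\Gamma)\to W$.
Take $m$ so large that $W$ lies in the image of $M'_m$.
Then $A$ acts on $W$ through its image in $A_{\nu(m)}$, which makes $W$ an $A_m$-representation.
For $l\geq m$, every element of $A_l$ has the same image in $A_{\nu(l)}$ as some element of $A$.
Therefore the composites $M'_l\to W$ are $A_l$-linear.

With $V'=\{\Gamma_l\mid l\geq m\}$ we have obtained an epimorphism $M'\otimes k_{V'}\to P_m(W)$.
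It splits, so $P_m(W)\in\cL$.
Finally $k_{V'}=P_m(k)$ is a summand of $P_m(W)\otimes P_m(W^*)$.
\end{proof}

\subsection{Classification}

\begin{lem}
\label{lem:generic-stratum}
Every non-empty family $\cZ\subseteq\cU$ has an upward closed subset that is either a single group or a tail of a ray.
\end{lem}
\begin{proof}
We may assume that $\cZ$ has no maximal element, so that infinite pro-$\cZ$ groups exist.
There are only countably many of them up to isomorphism.
Indeed, each is an extension of a finite group $K$ by some $\ZZ_p$, there are finitely many actions of $K$ on $\ZZ_p$, and $H^2(K,\ZZ_p)$ is finite.
List them as $\Gamma^1,\Gamma^2,\ldots$, with each occurring infinitely often.

For $G\in\cZ$ let ${\uparrow}G=\{H\in\cZ\mid G\ll H\}$.
Suppose that no ${\uparrow}G$ is contained in a ray.
Then we can choose a strictly increasing chain $G_1\ll G_2\ll\cdots$ in $\cZ$ with $G_n$ outside the ray of $\Gamma^n$.
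After choosing surjections we form $\Gamma=\lim G_n$.
For large $n$ the kernel of $\Gamma\to G_n$ is contained in $\Delta$, so $G_n$ lies on the ray of $\Gamma$.
This is absurd, since $\Gamma\cong\Gamma^n$ for infinitely many $n$.

Thus some ${\uparrow}G$ is contained in a ray.
Being infinite and convex, it is a tail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:thin}]
An open set is a union of sets of the form $\{G\}=\Supp(\chi_G)$ and $V\cup\{\Gamma\}=\Supp(k_V)$.
It is therefore the support of a localizing ideal.
It remains to show that $\Supp(X)\subseteq\Supp(\cL)$ implies $X\in\cL$.

Starting from $\cZ_0=\cU$, let $\cZ_{\alpha+1}=\cZ_\alpha\setminus V_\alpha$ with $V_\alpha$ as in Lemma~\ref{lem:generic-stratum}, and take intersections at limit ordinals.
We reach the empty family at a countable ordinal.
The subcomplexes $X\otimes k_{\cU\setminus\cZ_\alpha}$ form a continuous exhaustive filtration of $X$ with quotients $X\otimes k_{V_\alpha}$.
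Localizing subcategories are closed under extensions and sequential unions.
So it suffices to prove that $X\otimes k_V\in\cL$ when $V$ is a single group or a tail of the ray of some $\Gamma$.

The first case is Lemma~\ref{lem:points}.
In the second case, if $X(\Gamma)\simeq0$ we use Remark~\ref{rmk:ray-functors} and Lemma~\ref{lem:ray-ideals}(a).
Otherwise $\Gamma\in\Supp(\cL)$, and $X\otimes k_{V'}\in\cL$ for a tail $V'\subseteq V$ by Lemma~\ref{lem:ray-ideals}(b).
The finitely many groups in $V\setminus V'$ are covered by the first case.
\end{proof}

\section{Bricks}
\label{sec:bricks}

This section concerns left modules over a single countable $\QQ$-algebra.

\begin{notn}
Let $E=\QQ^2$ and $R_n=\End(E^{\otimes n})$, and let $R=\bigcup_nR_n$ along the maps $r\mapsto r\otimes1$.
The algebra $R$ is simple.
Fix an idempotent $e\in\End(E)$ of rank one and put
\[
e_n=e^{\otimes n}\in R_n,\qquad \eps_n=e_n-e_{n+1}\qquad(n\geq0).
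\]
The $\eps_n$ are non-zero orthogonal idempotents, and $\eps_0+\dots+\eps_{n-1}=1-e_n$.

Given modules $(B_i)_{i\in I}$ and $J\subseteq I$, let $\Filt(J)$ be the class of modules $Y$ that are the union of a continuous well-ordered chain $0=Y_0\subseteq Y_1\subseteq\cdots$ in which each \emph{layer} $Y_{\xi+1}/Y_\xi$ is zero or isomorphic to some $B_j$ with $j\in J$.
We usually regard the chain as given.
\end{notn}

\begin{thrm}
\label{thrm:bricks}
For every set $I$ there are non-zero $R$-modules $(B_i)_{i\in I}$ such that for every $J\subseteq I$:
\begin{enumerate}[(a)]
\item $\Filt(J)$ is closed under kernels, cokernels, extensions and direct sums;
\item $\Hom_R(B_i,Y)=0$ for all $i\notin J$ and $Y\in\Filt(J)$.
\end{enumerate}
\end{thrm}

The $B_i$ will be pairwise orthogonal, with endomorphism ring $\QQ$.
For finite filtrations this would suffice, by Ringel's simplification~\cite{Rin}.
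For infinite ones we must also prevent a map out of $B_i$ from spreading over an unbounded set of layers.

\subsection{Construction}

As in the black box constructions of \cite{She,CG}, we adjoin to a free module one element for each branch of a tree.
A branch carries a record of part of a potential homomorphism, and the new element is chosen so as to obstruct it.

\begin{notn}
Assume $I\neq\emptyset$.
Choose an infinite cardinal $\kappa\geq|I|$ with $\kappa^{\aleph_0}=\kappa$, and a set $\Omega$ of cardinality $\kappa$.
A \emph{node} of length $n$ is an element of $I\times\Omega^n$.
A \emph{branch} is an element $\sigma=(i,\sigma_0,\sigma_1,\ldots)$ of $I\times\Omega^{\NN}$.
In both cases the entry in $I$ is the \emph{root}.
We write $\sigma[n]=(i,\sigma_0,\ldots,\sigma_n)$, a node of length $n+1$.

Let $F$ be the free $R$-module on symbols $x_s$ indexed by the nodes.
Let $F_i$ be generated by the nodes with root $i$, and $F_{i,\leq n}$ by those of them that have length at most $n$.
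Choose a $\QQ$-linear complement $R'$ to the left ideal $\mathfrak a=\bigoplus_nR\eps_n$, and form the vector space
\[
\BB=F\oplus\bigoplus_{\sigma}R'w_\sigma ,
\]
with one symbol $w_\sigma$ for each branch.
A node $s$ \emph{occurs} in a vector of $\BB$ if the component of that vector in $Rx_s$ is non-zero.
Choose $\QQ$-bases of all $Rx_s$ and $R'w_\sigma$, and let $\BB^\vee$ be the span of the resulting coordinate functionals on $\BB$.
The sets $F$, $\BB$ and $\BB^\vee$ have cardinality $\kappa$, so we can fix a surjection
\[
\Omega\longrightarrow F\times\QQ\times\BB\times\BB\times\BB^\vee .
\]
The components of the image of an element of $\Omega$ are called its entries.
For a branch $\sigma$ with root $i$ and $n\geq0$:
\begin{itemize}
\item $b_{\sigma,n}$ is the first entry of $\sigma_n$ if this lies in $\eps_nF_{i,\leq n}$, and is zero otherwise;
\item $(\alpha_{\sigma,n},v_{\sigma,n},v'_{\sigma,n},\psi_{\sigma,n})$ are the last four entries of $\sigma_{n+1}$.
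\end{itemize}
\end{notn}

\begin{rmk}
\label{rmk:recursion}
Note the shift of indices.
When a branch is built recursively, we first choose $b_{\sigma,n}$, which completes the node $\sigma[n]$.
The data $(\alpha_{\sigma,n},v_{\sigma,n},v'_{\sigma,n},\psi_{\sigma,n})$ may then be chosen freely, in a way that depends on $\sigma[n]$.
\end{rmk}

\begin{notn}
For $N\in\NN$ consider those vectors $v_{\sigma,n}+tv'_{\sigma,n}$, with $t\in\QQ$, in which at most $N$ nodes of length $n+1$ occur.
Let $Z(\sigma,n,N)$ be the set of all nodes of length $n+1$ that occur in one of them.
It has at most $2N$ elements, since a node that does not occur for two values of $t$ occurs for none.
Let $D(\sigma)$ be the set of branches $\tau$ such that, for some $N$, we have $\tau[n]\in Z(\sigma,n,N)$ for all large $n$.
Each $N$ accounts for at most $2N$ branches, so $D(\sigma)$ is countable.
\end{notn}

\begin{lem}
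\label{lem:generic}
There are rational numbers $t_{\sigma,n}$ with the following property.
For every branch $\sigma$, every $y\in F$ and every finitely supported family of rational numbers $(c_\tau)_{\tau\in D(\sigma)}$, there are infinitely many $n$ with
\begin{equation}
\label{eq:generic}
t_{\sigma,n}\neq\alpha_{\sigma,n}+\psi_{\sigma,n}\Bigl(\eps_ny+\sum_\tau c_\tau\eps_nx_{\tau[n]}+\sum_{\tau\neq\sigma}c_\tau t_{\tau,n}b_{\tau,n}\Bigr).
\end{equation}
\end{lem}
\begin{proof}
For fixed $\sigma$, the functionals $\psi_{\sigma,n}$ all vanish on $Rx_s$ for $s$ outside a countable set.
So only countably many $y$ need be considered, and $\sigma$ imposes countably many conditions.
These involve only the numbers attached to $\sigma$ and to $D(\sigma)$.

Call a set of branches closed if it contains $D(\sigma)$ whenever it contains $\sigma$.
By Zorn's lemma there is a maximal pair consisting of a closed set $\Sigma$ and numbers $t_{\sigma,n}$, for $\sigma\in\Sigma$, that satisfy all conditions imposed by $\Sigma$.
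Suppose that some branch is not in $\Sigma$.
It lies in a countable closed set $\Sigma'$.
List the conditions imposed by $\Sigma'\setminus\Sigma$ in a sequence indexed by $\NN$, each appearing infinitely often.
If the $n$th term is imposed by $\sigma$, put $t_{\tau,n}=0$ for all $\tau\neq\sigma$ in $\Sigma'\setminus\Sigma$, and then choose $t_{\sigma,n}$ to satisfy this instance of \eqref{eq:generic}.
This extends the pair to $\Sigma\cup\Sigma'$, contrary to maximality.
\end{proof}

\begin{cns}
Fix numbers as in Lemma~\ref{lem:generic}.
Let $B$ be the quotient of $F\oplus\bigoplus_\sigma Rw_\sigma$ by the relations
\begin{equation}
\label{eq:relations}
\eps_nw_\sigma=\eps_nx_{\sigma[n]}+t_{\sigma,n}b_{\sigma,n}\qquad(n\geq0).
\end{equation}
The right-hand side lies in $\eps_nF$.
So $B$ is the pushout of $\bigoplus_\sigma\mathfrak a\subseteq\bigoplus_\sigma R$ along a homomorphism to $F$, and we may identify its underlying vector space with $\BB$.
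Sorting nodes and branches by their roots gives a decomposition $B=\bigoplus_iB_i$ with $F_i\subseteq B_i$.
\end{cns}

\begin{lem}
\label{lem:normal-form}
Let $z\in B$.
There are $y\in F$ and a finitely supported family of rational numbers $(c_\tau)$ such that
\begin{equation}
\label{eq:normal-form}
\eps_nz=\eps_ny+\sum_\tau c_\tau\bigl(\eps_nx_{\tau[n]}+t_{\tau,n}b_{\tau,n}\bigr)\qquad\text{for all large }n.
\end{equation}
For large $n$, the nodes of length $n+1$ occurring in $\eps_nz$ are exactly the $\tau[n]$ with $c_\tau\neq0$.
Moreover, either $e_nz=0$ for all large $n$, or $\eps_nz\neq0$ for all large $n$.
\end{lem}
\begin{proof}
Write $z=y'+\sum r_\tau w_\tau$ with $y'\in F$ and all $r_\tau\in R_m$.
Define $c_\tau$ by $e_mr_\tau e_m=c_\tau e_m$.
By \eqref{eq:relations}, the element $y=y'+\sum r_\tau(1-e_m)w_\tau$ lies in $F$.
For $n\geq m$ we have
\[
e_nz=e_n\Bigl(y+\sum c_\tau w_\tau\Bigr),
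\]
and multiplying by $\eps_n$ gives \eqref{eq:normal-form}.
For large $n$ the finitely many nodes $\tau[n]$ are distinct, while $y$ and the $b_{\tau,n}$ involve only nodes of length at most $n$.
This proves the second claim, and also the third if some $c_\tau$ is non-zero.

If all $c_\tau$ vanish, we may replace $z$ by $y$.
Choose $l$ such that all coefficients of $y$ lie in $R_l$.
For $r\in R_l$ and $n\geq l$ we have $\eps_nr=(e_lr)\otimes e^{\otimes(n-l)}\otimes(1-e)$.
Hence $\eps_ny=0$ if and only if $e_ly=0$.
\end{proof}

\subsection{Maps to filtered modules}

For $Y\in\Filt(I)$ and $z\in Y$, the \emph{height} $\hgt(z)$ is the ordinal $\xi$ with $z\in Y_{\xi+1}\setminus Y_\xi$.
We put $\hgt(0)=-1$.

\begin{lem}
\label{lem:height}
Let $Y\in\Filt(I)$.
\begin{enumerate}[(a)]
\item For $z\in Y$ and large $n$, the heights of $\eps_nz$ and $e_nz$ agree and do not depend on $n$.
\item If $f\colon B_i\to Y$ satisfies $f(F_i)\subseteq Y_\xi$, then $f(B_i)\subseteq Y_\xi$.
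\end{enumerate}
\end{lem}
\begin{proof}
(a) The sequence $\hgt(e_nz)$ is non-increasing, so it is equal to some $\xi$ from some index $m$ on.
If $\xi=-1$ the claim is clear.
Otherwise apply the last statement of Lemma~\ref{lem:normal-form} to the class of $e_mz$ in $Y_{\xi+1}/Y_\xi$.

(b) Passing to $Y/Y_\xi$ we may assume $f(F_i)=0$.
Let $z=f(w_\sigma)$.
Then $\eps_nz=0$ for all $n$ by \eqref{eq:relations}, so $e_nz=z$ for all $n$.
By~(a), $z=0$.
\end{proof}

\begin{prop}
\label{prop:rigid}
Every homomorphism $f\colon B_i\to B$ is a rational multiple of the inclusion.
\end{prop}
\begin{proof}
We use twice the following fact from linear algebra: if two linear maps $L,L'$ satisfy $L'(u)\in\QQ L(u)$ for every $u$, then $L'$ is a multiple of $L$.

Suppose that $f$ is not a multiple of the inclusion.
By Lemma~\ref{lem:height}(b) the same is true of its restriction to $F_i$, so there is $b\in F_i$ with $f(b)\notin\QQ b$.
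For each $n$ there is then $u_n\in\eps_nR$ with $f(u_nb)\notin\QQ u_nb$.
Indeed, otherwise $\eps_nR\,(f(b)-cb)=0$ for some $c\in\QQ$, which is impossible because $R\eps_nR=R$.

By Remark~\ref{rmk:recursion} we can build a branch $\sigma$ with root $i$ such that, for all $n$ with $b\in F_{i,\leq n}$,
\begin{gather*}
b_{\sigma,n}=u_nb,\qquad v_{\sigma,n}=f(\eps_nx_{\sigma[n]}),\qquad v'_{\sigma,n}=f(u_nb),\\
\psi_{\sigma,n}(b_{\sigma,n})=0,\qquad\psi_{\sigma,n}(v'_{\sigma,n})=1,\qquad\alpha_{\sigma,n}=-\psi_{\sigma,n}(v_{\sigma,n}).
\end{gather*}
Let $z=f(w_\sigma)$, with $y$ and $(c_\tau)$ as in Lemma~\ref{lem:normal-form}.
Applying $f$ to \eqref{eq:relations} gives
\[
\eps_nz=v_{\sigma,n}+t_{\sigma,n}v'_{\sigma,n}
\]
for large $n$.
By the second claim of Lemma~\ref{lem:normal-form}, every $\tau$ with $c_\tau\neq0$ therefore lies in $D(\sigma)$.
Now apply $\psi_{\sigma,n}$ to \eqref{eq:normal-form}.
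We find that the two sides of \eqref{eq:generic} are equal for all large $n$, contrary to Lemma~\ref{lem:generic}.
\end{proof}

\begin{prop}
\label{prop:bounded}
Let $Y\in\Filt(I)$ and let $f\colon B_i\to Y$ be non-zero.
There is $\xi$ such that $f(B_i)\subseteq Y_{\xi+1}$ and $B_i\to Y_{\xi+1}/Y_\xi$ is an isomorphism.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:rigid}, a non-zero map from $B_i$ to a layer is an isomorphism.
In view of Lemma~\ref{lem:height}(b), it is therefore enough to show that the height attains a maximum on $f(F_i)$.
Suppose that it does not.
We construct a branch $\sigma$ with root $i$, together with elements $\beta_n\in F_i$.

At step $n$, consider those $\beta_m$ with $m<n$ that lie in $F_{i,\leq n}$.
If there are none, put $b_{\sigma,n}=0$.
Otherwise choose one with $\hgt f(\beta_m)$ maximal.
As $R\eps_nR=R$, there is $u\in\eps_nR$ with $\hgt f(u\beta_m)=\hgt f(\beta_m)$, and we put $b_{\sigma,n}=u\beta_m$.
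The node $\sigma[n]$ is now complete.
Set
\[
z_n=f(\eps_nx_{\sigma[n]}),\qquad z'_n=f(b_{\sigma,n}).
\]
There is at most one $t\in\QQ$ with $\hgt(z_n+tz'_n)<\hgt(z'_n)$.
Let $\alpha_{\sigma,n}$ be this number if it exists, and choose the remaining data arbitrarily.
Finally choose $\beta_n\in F_i$ such that $\hgt f(\beta_n)$ exceeds both $\hgt(z_n)$ and $\hgt(z'_n)$.

Let $z=f(w_\sigma)$, so that $\eps_nz=z_n+t_{\sigma,n}z'_n$.
Lemma~\ref{lem:generic}, with $y=0$ and all $c_\tau=0$, gives infinitely many $n$ with $t_{\sigma,n}\neq\alpha_{\sigma,n}$.
For any fixed $m$ and all sufficiently large such $n$,
\[
\hgt(\eps_nz)\geq\hgt(z'_n)\geq\hgt f(\beta_m)>\hgt(\eps_mz).
\]
This contradicts Lemma~\ref{lem:height}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:bricks}]
The $B_i$ are pairwise non-isomorphic by Proposition~\ref{prop:rigid}, so (b) follows from Proposition~\ref{prop:bounded}.
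In (a), only kernels and cokernels need an argument.

Call a submodule $K$ of $Y\in\Filt(J)$ \emph{adapted} if for every $\xi$ the map $K\cap Y_{\xi+1}\to Y_{\xi+1}/Y_\xi$ is zero or surjective.
In that case $K$ and $Y/K$ lie in $\Filt(J)$, with the induced chains.
The union of a chain of adapted submodules is adapted.
Moreover, let $K$ be adapted and let $g\colon B_j\to Y/K$ be non-zero.
By Proposition~\ref{prop:bounded}, $g$ is injective, all non-zero elements of $g(B_j)$ have the same height $\xi$, and $g(B_j)$ maps onto the layer at $\xi$.
So the preimage of $g(B_j)$ in $Y$ is adapted: it surjects onto the layer at $\xi$, and has the same image as $K$ in every other layer.

Now let $f\colon X\to Y$ be a map in $\Filt(J)$.
By transfinite induction, every $f(X_\eta)$ is adapted and every map $X_{\eta+1}/X_\eta\to Y/f(X_\eta)$ is zero or injective.
The first fact shows that the image of $f$ is adapted.
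The second shows that $\ker(f)$ is adapted, because the kernel of $X_{\eta+1}/X_\eta\to Y/f(X_\eta)$ is the image of $\ker(f)\cap X_{\eta+1}$.
\end{proof}

\section{Complexes with gaps}
\label{sec:gaps}

We now turn the modules of Theorem~\ref{thrm:bricks} into independent families of complexes.
The mechanism is set up in \S\,\ref{sec:operations} and \S\,\ref{sec:zigzags}, and then applied to a poset and to $\FI$ and $\VI$.

\begin{notn}
\label{notn:gaps}
In this section $\cC$ is one of the following categories.
\begin{itemize}
\item $\FI$: finite sets and injections, with $|x|$ the cardinality.
\item $\VI$: finite dimensional vector spaces over a fixed finite field $\FF_q$ and linear injections, with $|x|$ the dimension.
\item $\cQ$: the poset $\{(a,b)\in\NN^2\mid a\geq b\}$ with the product order, and $|(a,b)|=a+b$.
\end{itemize}
In each case non-invertible morphisms raise the \emph{degree} $|x|$.
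We write $u\subset x$ for a subobject, which in $\cQ$ just means $u\leq x$.

Suppose given a chain $x_0\subset x_1\subset\cdots$ in $\cC$ and integers $|x_0|<g_1<g_2<\cdots$, called \emph{gaps}.
We assume that no $|x_n|$ is a gap, and that there is a gap between $|x_n|$ and $|x_{n+1}|$ for each $n$.
Let $\gamma_n$ be the number of gaps below $|x_n|$.
Let $\D_{\mathrm{gap}}\subseteq\D[\cC]$ be the localizing ideal of complexes that are acyclic at every object whose degree is a gap.
\end{notn}

\subsection{Operations}
\label{sec:operations}

\begin{defn}
An \emph{$n$-path} is a chain $x_n\subset t_1\subset\dots\subset t_s\subset x_{n+1}$ with exactly one $t_i$ for each gap between $|x_n|$ and $|x_{n+1}|$, of that degree.
Thus $s=\gamma_{n+1}-\gamma_n$.
A $k$-linear combination $c=\sum_tc_t\,t$ of $n$-paths is \emph{balanced} if, for each $i$, it is killed by the linear map that omits $t_i$.
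\end{defn}

\begin{cns}
Let $X$ be a complex in $\D_{\mathrm{gap}}$.
For each object $u$ that appears as some $t_i$ in an $n$-path, choose a contraction $h_u$ of $X(u)$.
For an $n$-path $t$ let
\[
h_t\colon X(x_n)\to X(t_1)\xrightarrow{h_{t_1}}X(t_1)\to\cdots\to X(t_s)\xrightarrow{h_{t_s}}X(t_s)\to X(x_{n+1}),
\]
where the unlabelled arrows are induced by the inclusions.
This map has degree $s$.
Put $h_c=\sum_tc_th_t$.
\end{cns}

\begin{lem}
\label{lem:operation}
If $c$ is balanced, then $h_c$ induces a map
\[
H_{\gamma_n}X(x_n)\longrightarrow H_{\gamma_{n+1}}X(x_{n+1}).
\]
It is independent of the contractions and natural in $X\in\D_{\mathrm{gap}}$.
\end{lem}
\begin{proof}
Write $\partial$ for the differential of the Hom complexes, so that $\partial h_u=1$.
By the Leibniz rule, $\partial h_t$ is a sum over $i$ of the composites with $h_{t_i}$ omitted, with signs that depend only on $i$.
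The $i$th composite does not depend on $t_i$.
Hence $\partial h_c=0$.

Let $f\colon X\to X'$ be a chain map, and let $h'_u$ be contractions for $X'$.
Then $h'_uf-fh_u$ is a cycle in the acyclic complex $\Hom(X(u),X'(u))$, so it equals $\partial\eta_u$ for some $\eta_u$.
Suppressing the maps induced by inclusions, we have
\[
h'_cf-fh_c=\sum_{i=1}^s\sum_tc_t\;h'_{t_s}\cdots h'_{t_{i+1}}(\partial\eta_{t_i})h_{t_{i-1}}\cdots h_{t_1}.
\]
Up to sign, the $i$th inner sum is the boundary of $\sum_tc_t\,h'_{t_s}\cdots\eta_{t_i}\cdots h_{t_1}$, because the other terms of that boundary cancel as before.
So the induced maps on homology commute with $f$.
Taking $f=1$ gives independence of the choices.
Naturality passes to the derived category, since quasi-isomorphisms act invertibly on homology.
\end{proof}

The next construction is the familiar passage from graded modules over a free algebra to modules over a limit of matrix algebras; compare~\cite{Smi}.

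\begin{cns}
\label{cns:strings}
A \emph{string} $M$ is a sequence of $\QQ$-vector spaces $M_n$ with pairs of maps $a_n^0,a_n^1\colon M_n\to M_{n+1}$.
We view each pair as a single map $a_n\colon M_n\to E\otimes M_{n+1}$, and put
\[
\Theta(M)=\colim_n\bigl(E^{\otimes n}\otimes M_n,\ 1\otimes a_n\bigr).
\]
This is an $R$-module, with $R_n$ acting on the first $n$ tensor factors.
The functor $\Theta$ is exact and preserves direct sums.

Conversely, let $B$ be an $R$-module and put $M_n=\Hom_{R_n}(E^{\otimes n},B)$.
Evaluation is an isomorphism $E^{\otimes n}\otimes M_n\cong B$.
The resulting isomorphism $E^{\otimes n}\otimes M_n\cong E^{\otimes n}\otimes E\otimes M_{n+1}$ is $R_n$-linear, hence of the form $1\otimes a_n$.
This defines a string $M(B)$ with $\Theta(M(B))\cong B$.
If $B\neq0$, then all its terms are non-zero.

If $W=(W_0\to W_1\to\cdots)$ is a sequence of vector spaces, we can form the string $W\otimes M$ with terms $W_n\otimes_\QQ M_n$.
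Then
\begin{equation}
\label{eq:multiplicity}
\Theta(W\otimes M)\cong(\colim W)\otimes_\QQ\Theta(M).
\end{equation}
\end{cns}

\subsection{Zigzags}
\label{sec:zigzags}

Suppose that two balanced combinations $c_n^0,c_n^1$ of $n$-paths are given for each $n$.
By Lemma~\ref{lem:operation} they make the spaces $H_{\gamma_n}X(x_n)$ into a string $\mathrm{St}(X)$.
We obtain a homological functor
\[
\Pi=\Theta\circ\mathrm{St}\colon\D_{\mathrm{gap}}\longrightarrow R\text{-Mod}
\]
that preserves coproducts.
It is easy to compute on complexes of the following kind.

\begin{defn}
Put $g_0=-1$.
A \emph{zigzag} is a sequence of functors $C_0,C_1,\ldots$ on $\cC$ such that $C_j$ vanishes outside the degrees in $[g_j,g_{j+1}]$, and such that $C_j$ and $C_{j-1}$ agree on the groupoid of objects of degree $g_j$, for $j\geq1$.
We call $C_j$ the \emph{block} on $[g_j,g_{j+1}]$.
\end{defn}

\begin{rmk}
\label{rmk:zigzag}
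There is a natural transformation $d\colon C_j\to C_{j-1}$ that is the identity in degree $g_j$ and zero elsewhere.
Indeed, $C_j$ vanishes below this degree and $C_{j-1}$ vanishes above it.
As $d^2=0$, a zigzag defines a complex $X$ with $C_j$ in homological degree $j$.

At an object of degree $g_j$ this complex is an identity map $C_j\to C_{j-1}$, whose contraction is again the identity.
At an object $x$ with $g_j<|x|<g_{j+1}$ it is $C_j(x)$, placed in degree $j$.
Thus $X\in\D_{\mathrm{gap}}$, and $\Pi(X[l])=0$ for $l\neq0$.
The map $h_t$ is simply the composite of the structure maps of the blocks along the path $t$.
For any functor $P$, the complex $X\otimes P$ is again a zigzag, and
\begin{equation}
\label{eq:tensor}
\mathrm{St}(X\otimes P)=P(x_\bullet)\otimes_k\mathrm{St}(X).
\end{equation}
\end{rmk}

\begin{prop}
\label{prop:criterion}
Assume that for every string $M$ there is a zigzag $X_M$ with $\mathrm{St}(X_M)\cong W\otimes M$, $k$-linearly, for a sequence $W$ of $k$-vector spaces with non-zero colimit.
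Let $(B_i)_{i\in I}$ be as in Theorem~\ref{thrm:bricks}.
Then the complexes $X_i=X_{M(B_i)}$ form an independent family.
\end{prop}
\begin{proof}
Fix $i$ and put $J=I\setminus\{i\}$.
By Theorem~\ref{thrm:bricks}(a),
\[
\cL=\{X\in\D_{\mathrm{gap}}\mid\Pi(X[l])\in\Filt(J)\text{ for all }l\in\ZZ\}
\]
is a localizing subcategory.
By \eqref{eq:multiplicity} and \eqref{eq:tensor}, $\Pi(X_j\otimes P)$ is a direct sum of copies of $B_j$ for every functor $P$, and $\Pi$ vanishes on the other shifts of $X_j\otimes P$.
By Convention~\ref{notn:functors}, $\cL$ therefore contains the localizing ideal generated by the $X_j$ with $j\in J$.
But $\Pi(X_i)$ is a non-zero sum of copies of $B_i$, so $X_i\notin\cL$ by Theorem~\ref{thrm:bricks}(b).
\end{proof}

\subsection{A poset}

\begin{prop}
\label{prop:poset}
The category $\D[\cQ]$ has independent families of every cardinality.
\end{prop}
\begin{proof}
Take $x_n=(2n+2,2n)$ and $g_j=4j$ for $j\geq1$.
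There are three $n$-paths, namely
\[
t_n^0=x_n+(2,0),\qquad t_n^1=x_n+(1,1),\qquad t_n^2=x_n+(0,2).
\]
The combinations $c_n^b=t_n^b-t_n^2$, for $b\in\{0,1\}$, are balanced.

Let $M$ be a string.
Define $C_n$ to be constant with value $k\otimes M_n$ in degrees $4n+1,\ldots,4n+4$.
Let $C_0$ vanish in degree $0$.
For $n\geq1$, let $C_n$ have value $k\otimes M_{n-1}$ in degree $4n$.
The maps from an element $u$ of degree $4n$ to the higher degrees of this block are given by $a_{n-1}^b$ if $u=t_{n-1}^b$ with $b\in\{0,1\}$, and by zero for all other $u$.
This defines a functor, since the elements of degree $4n$ are pairwise incomparable.
We obtain a zigzag on which $h_{c_n^b}=1\otimes a_n^b$.
Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{FI-modules and VI-modules}

For $\FI$ and $\VI$ the automorphism groups permute the paths, so we cannot assign maps to them at will.
We use instead an irreducible representation that occurs twice in a space of flags.
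For $\FI$, the quotient $y/u$ means the complement of $u$ in $y$.

\begin{rmk}
\label{rmk:young}
Let $|y|=m$, and let $\mu=(\mu_1,\ldots,\mu_r)$ be a composition of $m$ into positive parts.
Write $\Fl_\mu(y)$ for the set of flags in $y$ whose successive quotients have degrees $\mu_1,\ldots,\mu_r$.
There are pairwise non-isomorphic absolutely irreducible representations $S^\lambda(y)$ of $\mathrm{Aut}(y)$, indexed by the partitions of $m$, such that
\[
k[\Fl_\mu(y)]\cong\bigoplus_\lambda S^\lambda(y)^{\oplus K_{\lambda\mu}}.
\]
Here $K_{\lambda\mu}$ is the number of semistandard tableaux of shape $\lambda$ and content $\mu$.
This is Young's rule for $\FI$, and is due to Steinberg for $\VI$~\cite{Ste,Jam}.
We regard $S^\lambda$ as a functor on the groupoid of objects of degree $m$.

The Kostka matrix is unitriangular.
So $S^\lambda$ is an integral combination of the flag representations, with the same coefficients that express the Schur function $s_\lambda$ in terms of products of complete symmetric functions.
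In particular it is defined over $\QQ$, and (parabolic) induction of these representations corresponds to multiplication of Schur functions.
We need three consequences; see \cite[I.5, I.6]{Mac} for the combinatorics.
\begin{enumerate}[(1)]
\item If $\lambda$ has more than $r$ rows, then $S^\lambda$ does not occur in $k[\Fl_\mu]$.
\item If at least three of the $\mu_i$ are $\geq2$, then $K_{\lambda\mu}\geq2$ for the partition $\lambda=(m-r,2,1^{r-2})$, which has $r$ rows.
Indeed, the first column of a tableau must be $1,\ldots,r$.
After deleting it, the shape is $(m-r-1,1)$, and the second row may contain any remaining letter except the smallest.
\item Let $\lambda$ have $r$ rows, let $a,b\geq1$, and let $|z|=a+m+b$.
The representation
\[
\bigoplus_{u\subset u'\subset z,\ |u|=a,\ |u'|=a+m}S^\lambda(u'/u)
\]
of $\mathrm{Aut}(z)$ contains some $S^\nu(z)$ where $\nu$ has $r+2$ rows.
By Pieri's rule, one can take for $\nu$ the partition obtained from $\lambda$ by inserting the parts $a$ and $b$.
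\end{enumerate}
\end{rmk}

\begin{prop}
\label{prop:vi}
Let $\cC$ be $\FI$ or $\VI$, and let $S\subseteq\NN$ be infinite with infinite complement.
Then $\D[\cC]$ has independent families of every cardinality whose members have non-zero homology exactly at the objects with degree in $S$.
\end{prop}
\begin{proof}
Let the gaps be the elements of $\NN\setminus S$ greater than $\min S$.
Infinitely many pairs of consecutive gaps differ by at least two.
We can therefore choose a chain $x_0\subset x_1\subset\cdots$ with $|x_0|=\min S$ and all $|x_n|\in S$, such that at least three such pairs lie between $|x_n|$ and $|x_{n+1}|$ for every $n$.

\smallskip
\emph{The balanced combinations.}
Fix $n$, which we mostly drop from the notation.
Let $d_0<\dots<d_r$ be the gaps between $|x_n|$ and $|x_{n+1}|$, and put $\mu_i=d_i-d_{i-1}$.
Below, $u_i$ always denotes an object of degree $d_i$.
By Remark~\ref{rmk:young}(2) there are a partition $\lambda$ with $r$ rows and natural maps
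\[
\iota^0,\iota^1\colon S^\lambda\to k[\Fl_\mu],\qquad\pi^0,\pi^1\colon k[\Fl_\mu]\to S^\lambda,\qquad\pi^{b'}\iota^b=\delta_{bb'}.
\]
The $n$-paths $u_0\subset\dots\subset u_r$ are the flags of a fixed type with $r+2$ parts in $z=x_{n+1}/x_n$.
Their span is
\[
\bigoplus_{x_n\subset u_0\subset u_r\subset x_{n+1}}k[\Fl_\mu(u_r/u_0)].
\]
By Remark~\ref{rmk:young}(3) there is a non-zero vector
\[
v=(v_{u_0,u_r})\in\bigoplus_{x_n\subset u_0\subset u_r\subset x_{n+1}}S^\lambda(u_r/u_0)
\]
in the $S^\nu(z)$-isotypic component, for some $\nu$ with $r+2$ rows.
Put $c_n^b=\iota^b(v)$.
Omitting one member of a path is an $\mathrm{Aut}(z)$-linear map to a flag representation with $r+1$ parts, and this does not contain $S^\nu(z)$ by Remark~\ref{rmk:young}(1).
So $c_n^0$ and $c_n^1$ are balanced.

\smallskip
\emph{The zigzag.}
Let $F_0$ be the functor on $\cC$ that is constant with value $k$ in degrees $\geq|x_0|$, and zero below.
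Define recursively
\[
F_{n+1}(y)=\bigoplus_{u_0\subset u_r\subset y}F_n(u_0)\otimes S^\lambda(u_r/u_0).
\]
All structure maps of the functors $F_n$ are injective, and $F_{n+1}(y)\neq0$ for $|y|\geq d_r$.

Let $M$ be a string; tensor products with $M_n$ are taken over $\QQ$.
The block on the interval containing $|x_n|$ is the restriction of $F_n\otimes M_n$ to that interval.
For $0\leq i<r$, the block on $[d_i,d_{i+1}]$ is
\[
y\longmapsto\bigoplus_{u_0\subset\dots\subset u_i\subset y}F_n(u_0)\otimes M_n,
\]
with one modification.
For $i=r-1$ and $|y|=d_r$ this formula gives the source of the natural map
\[
\sum_{b=0,1}1\otimes\pi^b\otimes a_n^b\colon\ \bigoplus_{u_0\subset y}F_n(u_0)\otimes k[\Fl_\mu(y/u_0)]\otimes M_n\longrightarrow F_{n+1}(y)\otimes M_{n+1}.
\]
In this top degree we replace the value by the target of this map, and compose the incoming structure maps with it.
Adjacent blocks then agree in each of the degrees $d_0,\ldots,d_r$.
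Doing this for all $n$ defines a zigzag $X_M$.

\smallskip
\emph{The string.}
The $n$th term of $\mathrm{St}(X_M)$ is $F_n(x_n)\otimes M_n$.
Let $f\in F_n(x_n)$ and $m\in M_n$, and write $f_{u_0}$ for the image of $f$ in $F_n(u_0)$.
Consider a path $t$ with ends $u_0\subset u_r$ and with flag $\phi\in\Fl_\mu(u_r/u_0)$.
By Remark~\ref{rmk:zigzag},
\[
h_t(f\otimes m)=\sum_{b'}f_{u_0}\otimes\pi^{b'}(\phi)\otimes a_n^{b'}(m),
\]
an element of the summand indexed by $(u_0,u_r)$.
As $\pi^{b'}\iota^b=\delta_{bb'}$, it follows that
\[
h_{c_n^b}=\theta_n\otimes a_n^b,\qquad\text{where}\quad\theta_n(f)=\bigl(f_{u_0}\otimes v_{u_0,u_r}\bigr)_{u_0,u_r}\in F_{n+1}(x_{n+1}).
\]
The map $\theta_n$ is injective because $v\neq0$.
So $\mathrm{St}(X_M)=W\otimes M$, where $W=(F_n(x_n),\theta_n)$ has non-zero colimit, and Proposition~\ref{prop:criterion} applies.

If $M=M(B)$ with $B\neq0$, then all $M_n$ are non-zero.
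By Remark~\ref{rmk:zigzag}, $X_M$ then has non-zero homology exactly at the objects with degree in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:intro-vi}]
Duality identifies $\cE_p\op$ with $\VI$ over $\FF_p$.
A complex that is acyclic in infinitely many degrees has acyclic colimit, so every ideal with degree support $S$ is torsion.
Each non-empty subfamily of a family in Proposition~\ref{prop:vi} generates an ideal with degree support $S$.
We conclude by Remark~\ref{rmk:independent}.
\end{proof}

\section{The dichotomy}
\label{sec:dichotomy}

It remains to see that the examples of Section~\ref{sec:gaps} account for all global families that are not thin.
We use three results on profinite groups.
\begin{enumerate}[(A)]
\item If the order of every procyclic subgroup of a profinite group involves only finitely many primes, then so does the order of the group (Herfort~\cite{Her}).
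\item A pro-$p$ group whose open subgroups have a bounded number of generators has an open uniform subgroup $H$.
If $H$ has dimension $d$, then $H^{p^n}/H^{p^{2n}}\cong(\ZZ/p^n)^d$ for all $n$.
For $d=0$ the group $H$ is trivial, and for $d=1$ it is $\ZZ_p$~\cite[Chapters~3, 4]{DDMS}.
\item If $P$ is a Sylow $p$-subgroup of a finite group and $N$ is a normal subgroup with $N\cap P\subseteq\Phi(P)$, then $N$ has a normal $p$-complement (Tate~\cite{Tat}; see \cite[IV.4.7]{Hup}).
Here $\Phi$ is the Frattini subgroup.
By passing to finite quotients, the same holds for open normal subgroups of profinite groups.
\end{enumerate}

\begin{prop}
\label{prop:groups}
A global family $\cU$ satisfying condition~(iv) of Theorem~\ref{thrm:intro-dichotomy} is thin.
\end{prop}
\begin{proof}
Let $\Gamma$ be an infinite pro-$\cU$ group.
Its closed subgroups and their quotients are again pro-$\cU$ groups.
By~(iv) the order of each procyclic subgroup involves only finitely many primes, so the same holds for $\Gamma$ by~(A).

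For each $p$, condition~(iv) bounds the rank of the elementary abelian $p$-groups in $\cU$.
Applied to Frattini quotients, this bounds the number of generators of the open subgroups of a Sylow $p$-subgroup of $\Gamma$.
Since $\ZZ_p\times\ZZ_p$ is not a pro-$\cU$ group, the dimension in~(B) is at most one.
So each Sylow $p$-subgroup is finite or has an open subgroup isomorphic to $\ZZ_p$.
At least one of them is infinite.
If this happens for only one prime, then that Sylow subgroup has finite index and we are done.

Suppose then that the Sylow subgroups for two primes $p\neq q$ are infinite, and let $P$ be one for $p$.
As $\Phi(P)$ is open in $P$, there is an open normal subgroup $N$ of $\Gamma$ with $N\cap P\subseteq\Phi(P)$.
By~(C), $N$ has a closed normal subgroup $K$ of order prime to $p$ such that $N/K$ is pro-$p$, necessarily infinite.
A Sylow $q$-subgroup $Q$ of $K$ is infinite, so it has a characteristic open subgroup $Q_0\cong\ZZ_q$.
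By the Frattini argument, the normalizer of $Q$ in $N$ surjects onto $N/K$.
It therefore has an infinite Sylow $p$-subgroup, and so contains a copy of $\ZZ_p$.
This copy acts on $Q_0$ through a pro-$p$ subgroup of $\ZZ_q^\times$, which is finite.
Hence $\Gamma$ contains $\ZZ_p\times\ZZ_q$, contrary to~(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:intro-dichotomy}]
Proposition~\ref{prop:groups} gives (iv)$\Rightarrow$(iii), Theorem~\ref{thrm:thin} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear.
Suppose that (iv) fails.
By Remark~\ref{rmk:independent}, it suffices to find independent families of every cardinality in $\D(\cU)$.

Let $\cZ\subseteq\cU$ be the family of finite quotients of one of the groups listed in~(iv).
Restriction $\D(\cU)\to\D(\cZ)$ is essentially surjective, by extension by zero.
So it is enough to treat $\cZ$.
For $C_p^{\NN}$ we have $\cZ=\cE_p$, and Proposition~\ref{prop:vi} applies.
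In the other cases we define functors $s\colon\cQ\to\cZ\op$ and $\rho\colon\cZ\op\to\cQ$ with $\rho s=\mathrm{id}$.
On morphisms, $s$ is given by the evident projections.
\begin{itemize}
\item For $\ZZ_p\times\ZZ_q$, put $s(a,b)=\ZZ/p^a\times\ZZ/q^b$.
For arbitrary $a,b\in\NN$, let $\rho$ send a group isomorphic to $\ZZ/p^a\times\ZZ/q^b$ to $(\max(a,b),\min(a,b))$.
\item For $\prod_{\ell\in P}C_\ell$, split $P$ into two infinite sets $P'$ and $P''$.
Let $s(a,b)$ be the product of the $C_\ell$ over the first $a$ primes of $P'$ and the first $b$ primes of $P''$.
If the order of $G$ has $a$ prime factors in $P'$ and $b$ in $P''$, put $\rho(G)=(\max(a,b),\min(a,b))$.
\end{itemize}
In both cases $G\ll H$ implies $\rho(G)\leq\rho(H)$, so $\rho$ is a functor.
Restriction along $s$ is therefore an essentially surjective functor $\D(\cZ)\to\D[\cQ]$.
By Remark~\ref{rmk:independent}, the families of Proposition~\ref{prop:poset} lift to independent families in $\D(\cZ)$.
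\end{proof}

\end{document}
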